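\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\out}{^{\mathrm{out}}}
\newcommand{\inn}{^{\mathrm{in}}}
\newcommand{\app}{^{\mathrm{app}}}
\newcommand{\pz}{\psi^{(0)}}
\newcommand{\pn}{\psi^{(\nu)}}
\DeclareMathOperator{\supp}{supp}

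\title[Vanishing viscosity at shock formation]{Vanishing viscosity at shock formation:\\ a proof without matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Chaturvedi, and Graham proved that weakly viscous solutions of a 1D system of conservation laws are described to all orders, up to the formation of a nondegenerate shock, by an outer expansion glued to an inner expansion. We give a short, self-contained proof of their theorem and its corollaries. We build a single approximate solution by alternating two linear solvers, whose errors multiply to a positive power of the viscosity. Both expansions are then compared with this one function, so they never have to be matched to each other. Degenerate physical viscosity is allowed, and only the leading term of the inviscid singularity is used.
\end{abstract}

\maketitle

\section{Introduction}

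Consider a one-dimensional system of $N$ conservation laws with a small viscosity $\nu\geq0$:
\begin{equation}\label{eq:main}
\p_t\pn+A(\pn)\p_x\pn=\nu\p_x[B(\pn)\p_x\pn].
\end{equation}
The matrix $B$ may be singular, as it is for the compressible Navier--Stokes equations. When $\nu=0$, smooth data usually steepen until a shock forms. Anderson, Chaturvedi, and Graham~\cite{ACG2} described the viscous solutions up to that moment. They showed that $\pn$ agrees, to any order in $\nu$ and in any Sobolev norm, with an outer expansion glued to an inner expansion.

Most of their proof goes into showing that the two expansions agree where they are glued. To do so, they construct a third, doubly indexed expansion, estimate its terms, and compare it with each of the other two. Here we prove their theorem without this step. Our main tools are one barrier function and one iteration.

\subsection{Setup}

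We work on $[t_0,0]\times\R$ and place the first inviscid singularity at the origin. The hypotheses are those of~\cite{ACG2}, with the last one weakened.
\begin{enumerate}[label=(H\arabic*)]
\item $A=\D f$ for a smooth $f\colon\R^N\to\R^N$, and $A$ has $N$ distinct real eigenvalues. There is a smooth entropy $\eta$ with $\D^2\eta>0$. In particular, $(\D^2\eta)A$ is symmetric.
\item $B$ is smooth, its range is a fixed subspace $\mathcal R\subset\R^N$, and $\D^2\eta(B\xi,\xi)\geq c|B\xi|^2$ for some $c>0$.
\item The data $\pn(t_0,\cdot)=\mathring\psi$ are smooth, independent of $\nu$, and constant on each of $(-\infty,-R]$ and $[R,\infty)$.
\item $\pz$ is continuous, is smooth away from the origin, and vanishes there. The matrix $A(0)$ is diagonal and $A^1_1(0)=0$.
\item $B^1_1(0)>0$.
\item For some $a,b$ with $ab>0$, let $\fu$ solve $x=a|t|\fu+b\fu^3$ and put $\fd=(|t|+3a^{-1}b\fu^2)^{1/2}$. Then $\fg:=\pz-\fu e_1$ satisfies $|\p_t^m\p_x^n\fg|\lesssim_{m,n}\fd^{2-2m-3n}$ near the origin for all $m,n\geq0$.
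\end{enumerate}
In~\cite{ACG2}, (H6) asks for a full expansion of $\pz$ in homogeneous terms. We keep only its leading order. It holds for an open set of data~\cite{ACG1}.

After rescaling $x$, $e_1$, and $\nu$, we may assume $a=b=B^1_1(0)=1$. We also take $f(0)=0$. We split $\psi=(\psi^1,\psi^\perp)=(\sigma,\omega)$ into its shocking and nonshocking parts and write $A(0)=\operatorname{diag}(0,\Lambda)$. By (H1), $\Lambda$ is invertible. Finally, let
\[
\cF(\psi):=f(\psi)-\nu B(\psi)\p_x\psi\quad\text{and}\quad\cN(\psi):=\p_t\psi+\p_x\cF(\psi),
\]
so that \eqref{eq:main} reads $\cN(\pn)=0$.

\subsection{The two expansions}\label{sec:expansions}

The outer expansion comes from inserting $\sum_k\nu^k\psi\out_k$ in \eqref{eq:main} and collecting powers of $\nu$. Thus $\psi\out_0=\pz$, and for $k\geq1$,
\begin{equation}\label{eq:outer}
\p_t\psi\out_k+\p_x[A(\pz)\psi\out_k]=-\p_x\cG_k,\qquad\psi\out_k(t_0,\cdot)=0,
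\end{equation}
where $\cG_k$ depends only on earlier terms.

The inner expansion $\sum_\ell\psi\inn_\ell$ begins with $\psi\inn_0=Ue_1$, where
\begin{equation}\label{eq:U}
U(t,x):=2\nu\,\p_x\log\int_\R\exp\Big[\frac1{2\nu}\Big(xy+\frac{ty^2}2-\frac{y^4}4\Big)\Big]dy.
\end{equation}
The integral solves the heat equation, so $U$ solves the viscous Burgers equation $\p_tU-U\p_xU=\nu\p_x^2U$. Give $\psi\inn_\ell=(\sigma_\ell,\omega_\ell)$ degree $\ell+1$, and give the operator $\nu\p_x$ degree $1$. Let $[\cF]_i$ be the part of degree $i$ in the Taylor series of $\cF(\sum_\ell\psi\inn_\ell)$ about $0$. The inner equations are
\[
\p_t\omega_\ell+\p_x[\cF^\perp]_{\ell+1}=0\quad\text{and}\quad\p_t\sigma_\ell+\p_x[\cF^1]_{\ell+2}=0.
\]
For $\ell\geq1$ they have the form
\begin{equation}\label{eq:inner}
\p_t\omega_\ell+\Lambda\p_x\omega_\ell=-\p_x\cH_\ell^\perp,\qquad
\p_t\sigma_\ell-\p_x(U\sigma_\ell)-\nu\p_x^2\sigma_\ell=-\p_x\cH_\ell^1,
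\end{equation}
where $\cH_\ell^\perp$ depends only on earlier terms and $\cH^1_\ell$ also depends on $\omega_\ell$. Equations \eqref{eq:outer} and \eqref{eq:inner} are those of \cite[\S3.1 and \S4.1]{ACG2}, in unscaled variables.

Fix $\beta\in(6/13,1/2)$, and let $\tau:=\nu^\beta$ and $\fe:=(t^2+x^2)^{1/2}$. Take a smooth $\vartheta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\zeta_i:=\vartheta(\fe/(i\tau))$. Define
\begin{equation}\label{eq:app}
\psi\app_K:=(1-\zeta_1)\psi\out_{[K]}+\zeta_1\psi\inn_{[K]},\qquad
\psi\out_{[K]}:=\sum_{k=0}^K\nu^k\psi\out_k,\qquad\psi\inn_{[K]}:=\sum_{\ell=0}^K\psi\inn_\ell.
\end{equation}
The inner terms solve \eqref{eq:inner} exactly on $\supp\zeta_1$. As in~\cite{ACG2}, they receive $K$-dependent data from the outer expansion where $\fe\asymp\tau$. There the data pass through the third expansion. We instead read them directly from $\psi\out_{[K]}$, by the formula \eqref{eq:inner-def}.

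\subsection{Main results}

We assume (H1)--(H6) throughout. The following is the main theorem of~\cite{ACG2}.

\begin{theorem}\label{thm:main}
There is $\bar\nu>0$ such that \eqref{eq:main} has a smooth solution $\pn$ on $[t_0,0]\times\R$ for every $\nu\in(0,\bar\nu]$. Given $s,p\geq0$, for every sufficiently large $K$ there is $C>0$ such that
\[
\|\pn-\psi\app_K\|_{H^s([t_0,0]\times\R)}\leq C\nu^p\quad\text{for all }\nu\in(0,\bar\nu].
\]
\end{theorem}

The proof also gives the three corollaries drawn in~\cite{ACG2}. Let $U_1$ denote \eqref{eq:U} with $\nu=1$.

\begin{corollary}\label{cor:rate}
For small $\nu$, we have $\|\pn-\pz\|_{L^\infty([t_0,0]\times\R)}\asymp\nu^{1/4}$.
\end{corollary}

\begin{corollary}\label{cor:holder}
As $\nu\to0$, $\sigma^{(\nu)}\to\sigma^{(0)}$ in $L^\infty_tC^\alpha_x$ exactly when $\alpha<1/3$. Also, $\omega^{(\nu)}\to\omega^{(0)}$ in $L^\infty_tC^\alpha_x$ for all $\alpha<2/3$.
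\end{corollary}

\begin{corollary}\label{cor:universal}
As $\nu\to0$, $\nu^{-1/4}\pn(\nu^{1/2}T,\nu^{3/4}X)\to U_1(T,X)e_1$ locally uniformly in $\{T\leq0\}$.
\end{corollary}

We do not reproduce the finer information in~\cite{ACG2} on individual terms of the expansions. The statements above do not need it.

\subsection{Related work}

\subsubsection*{Vanishing viscosity near shocks}
Goodman and Xin~\cite{GX} justified matched expansions about developed shocks. For scalar laws at shock formation, the profile \eqref{eq:U} goes back to Il'in~\cite{Ilin}; see also Dubrovin and Elaeva~\cite{DE}. Chaturvedi and Graham~\cite{CG} treated the Burgers equation to all orders with a doubly indexed expansion, and \cite{ACG2} carried that method to systems. Wang, Yang, and Zhang~\cite{WYZ} have since used it to follow Burgers past the shock time. Bressan, Caravenna, and Shen~\cite{BCS} identify the local limit for convex scalar laws, without higher-order terms. We know of no other proof of Theorem~\ref{thm:main} for systems.

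\subsubsection*{Sources of the method}
From~\cite{ACG2} we take the two expansions, the use of a cubic and a Euclidean distance, the substitution in Proposition~\ref{prop:linear}(iii), and the plan of closing with an energy estimate that loses a fixed power of $\nu$. Barriers are used for the scalar inner equation in~\cite{CG,ACG2}.

Removing an error by solving limit problems in turn is the principle behind compound expansions~\cite{MNP} and behind constructions on blown-up spaces~\cite{Grieser}. We diagonalize as in John~\cite{John}, and our weight on the nonshocking fields resembles Alinhac's ghost weight~\cite{Alinhac}. The energy estimate rests on the structure found by Kawashima and Shizuta~\cite{KS} and Serre~\cite{Serre}.

The results we use without proof are textbook facts: the solvability of linear hyperbolic and parabolic equations with smooth coefficients, finite speed of propagation, the maximum principle, and the Sobolev and Moser inequalities.

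\subsection{Organization}

Section~\ref{sec:overview} sets up the notation and explains the strategy. We prove the linear estimates in Section~\ref{sec:linear} and run the iteration in Section~\ref{sec:composite}. Sections~\ref{sec:outer} and~\ref{sec:inner} compare its result with the outer and inner expansions. Section~\ref{sec:closure} passes to the true solution and proves the main results.

\section{Proof overview}\label{sec:overview}

\subsection{Notation}

Implied constants never depend on $t$, $x$, or $\nu\in(0,\bar\nu]$. We decrease $\bar\nu$ finitely many times. A family is $O(\nu^\infty)$ if each of its derivatives is $O(\nu^p)$ for every $p$.

Let $\lambda_j$ be the eigenvalue of $A$ whose eigenvector at $0$ is $e_j$. Fix $c_0\in(0,1/2]$ such that $c_0|\lambda_j|\leq1/2$ for all $j$ within distance $1$ of the range of $\pz$. Define
\[
\cT:=\{t_0\leq t\leq0,\ |x|\leq R+1+(t-t_0)/c_0\}.
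\]
Then $\pz$ is locally constant outside $\cT$. Fix a smooth cutoff $\chi$ with values in $[0,1]$ that equals $1$ near the origin and is supported in $\{t>t_0/2,\ |x|<1\}$.

The function $\fu$ has degree $1$ under the scaling $(t,x)\mapsto(\lambda^2t,\lambda^3x)$, and
\[
\p_x\fu=\fd^{-2},\qquad\p_t\fu=\fu\p_x\fu,\qquad|t|\leq\fd^2,\qquad|x|\leq\fd^3,\qquad\fd\asymp|t|^{1/2}+|x|^{1/3}.
\]
By (H6), the first inviscid equation gives $(1+\p_1A^1_1(0))\fu\p_x\fu=O(1)$. Since $\fu\p_x\fu$ is unbounded, we have
\begin{equation}\label{eq:gnl}
\p_1\lambda_1(0)=\p_1A^1_1(0)=-1.
\end{equation}

\subsection{Symbol classes}

We use two regularized distances to the origin:
\[
\rho(t,x):=\fd(t-\nu^{1/2},x)\asymp\fd+\nu^{1/4},\qquad r(t,x):=|t|+c_0(x^2+\nu)^{1/2}\asymp\fe+\nu^{1/2}.
\]
On $\cT$ they satisfy $\rho^3\lesssim r\lesssim\rho^2$ and $\nu\lesssim r^2$. We call $\{\fd\leq\nu^{1/4}\}$ the \emph{core}. It is disjoint from $\cT_\nu:=\cT\cap\{r\geq2\nu^{1/2}\}$.

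For a family of smooth functions $g$ indexed by $\nu$, we write
\[
g\in G^k\ \text{ if }\ |\p_t^m\p_x^ng|\lesssim_{m,n}\rho^{k-2m-3n},\qquad
g\in S^\gamma\ \text{ if }\ |\p_t^m\p_x^ng|\lesssim_{m,n}r^{\gamma-m-3n/2}.
\]
These bounds are required for all $m,n\geq0$, on $\cT$ unless another set is named. In both scales, exponents add under products, and the classes shrink as the exponent grows. Moreover,
\begin{equation}\label{eq:rules}
\begin{gathered}
G^1\subset S^{1/3},\qquad G^2\subset S^{2/3},\qquad G^k\subset S^{k/2}\ \ (k\leq0),\\
\nu^aS^\gamma\subset S^{\gamma+2a}\ \ (a\geq0),\qquad\nu\p_xS^\gamma\subset\nu S^{\gamma-3/2}\subset S^{\gamma+1/2}.
\end{gathered}
\end{equation}
A smooth function $F$ preserves $S^0$, so $F(g_1)-F(g_2)\in(g_1-g_2)S^0$ for $g_1,g_2\in S^0$. The same is true of $G^0$. Outside any fixed neighborhood of the origin, all these classes coincide.

\subsection{The leading approximation}

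\begin{lemma}\label{lem:U}
We have $U\in G^1$, and $U-\fu\in\nu G^{-3}$ outside the core.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, $U$ is the mean of $y$ under the probability density proportional to the integrand. It is smooth, and it has degree $1$ under $(t,x,\nu)\mapsto(\lambda^2t,\lambda^3x,\lambda^4\nu)$. Scaling to $\nu=1$ gives $U\in G^1$ in the core.

Outside the core, scale to $\fd=1$, so that $\nu\leq1$. Put $\epsilon=\nu^{1/2}$ and $y=\fu+\epsilon z$. The density of $z$ is proportional to
\[
\exp\big[-\tfrac18z^2(2\fd^2+4\fu\epsilon z+\epsilon^2z^2)\big].
\]
Since $\fu^2\leq\fd^2/3$, the factor in parentheses is at least $2\fd^2/3$. Hence the mean $\bar z$ is a smooth function of $(t,x)\neq0$ and $\epsilon\in\R$. It vanishes at $\epsilon=0$. So $U-\fu=\epsilon\bar z$ and its $(t,x)$-derivatives are $O(\nu)$ on $\{\fd=1\}$. Scaling back gives the second claim, and the first follows.
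\end{proof}

We regularize $\fg$ by Richardson extrapolation in time, which commutes with derivatives. Let
\[
g^\sharp(t,x):=2g(t-\nu^{1/2},x)-g(t-2\nu^{1/2},x).
\]
Then $g-g^\sharp$ is a second difference in $t$. So if $|\p_t^m\p_x^ng|\lesssim\fd^{k-2m-3n}$ for all $m,n$, then on $\supp\chi$,
\begin{equation}\label{eq:sharp}
g^\sharp\in G^k,\qquad\text{and}\qquad g^\sharp-g\in\nu G^{k-4}\ \text{ outside the core}.
\end{equation}
Our leading approximation is
\[
\psi_*:=(1-\chi)\pz+\chi\,(Ue_1+\fg^\sharp).
\]
By Lemma~\ref{lem:U} and \eqref{eq:sharp},
\begin{equation}\label{eq:star}
\psi_*-Ue_1\in G^2,\qquad\text{and}\qquad\psi_*-\pz\in\nu G^{-3}\ \text{ outside the core}.
\end{equation}
Also $|\psi_*-\pz|\lesssim\nu^{1/4}$ everywhere, so $c_0|\lambda_j(\psi_*)|\leq1/2$.

\subsection{Strategy}

There are two simple ways to invert the linearization of \eqref{eq:main} approximately. Dropping the viscosity leaves a hyperbolic system, at the price of a relative error $\nu r^{-2}$. Keeping the viscosity in the shocking equation and decoupling the components gives a relative error $r^{1/6}$. The first error is not small at the origin, and the second is not small away from it. But their product satisfies
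\begin{equation}\label{eq:gain}
\nu r^{-2}\cdot r^{1/6}\lesssim\nu^{1/12}
\end{equation}
everywhere. Alternating the two therefore corrects $\psi_*$ to a function $\phi$ with $\cN(\phi)=O(\nu^\infty)$.

Once $\phi$ is known, the hyperbolic estimate shows that the outer sums approximate it, and the decoupled estimates show that the inner sums do. Only remainders are estimated, since each term of an expansion is the difference of two consecutive remainders.

\section{Linear estimates}\label{sec:linear}

Define the decoupled operator $\cD(\sigma,\omega):=(\cD^1\sigma,\cD^\perp\omega)$ by
\[
\cD^1\sigma:=\p_t\sigma-\p_x(\chi U\sigma)-\nu\p_x^2\sigma,\qquad\cD^\perp\omega:=\p_t\omega+\Lambda\p_x\omega.
\]
We always solve $\cD v=g$ on the whole strip, with zero data at $t_0$, among functions with bounded derivatives.

\begin{proposition}\label{prop:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
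\item Let $\gamma>1$, and let $(\bar\psi,\Omega)$ be $(\psi_*,\cT)$ or $(\pz,\cT_\nu)$. Suppose $v$ is smooth away from $\cT\setminus\Omega$ and vanishes at $t=t_0$ and outside $\cT$. If $\p_tv+\p_x[A(\bar\psi)v]\in S^{-\gamma-1}$ on $\Omega$, then $v\in S^{-\gamma}$ on $\Omega$.
\item Let $\gamma>1$, and let $g\in S^{-\gamma-1}$ vanish outside $\supp\chi$. If $\cD^1v=g$, then $v\in S^{-\gamma}$.
\item Let $\gamma>0$, and let $h\in S^{-\gamma}$ and $g\in S^{-\gamma-1}$ vanish outside $\supp\chi$. If $\cD^\perp v=\p_xh+g$, then $v\in S^{-\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\p_tr=-1$ and $|\p_xr|\leq c_0$, the distance $r$ decreases at rate at least $1/2$ along every characteristic. For (iii), observe that
\[
\cD^\perp(v-\Lambda^{-1}h)=g-\Lambda^{-1}\p_th\in S^{-\gamma-1}.
\]
Differentiating and integrating along characteristics gives $v-\Lambda^{-1}h\in S^{-\gamma}$. We prove (i) and (ii) together.

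\smallskip\noindent\emph{Step 1: Derivatives.}
Both equations have the form $\p_tv+\p_x(\bar Av)-b\nu\p_x^2v=g$, where $(\bar A,b)$ is $(A(\bar\psi),0)$ or $(-\chi U,1)$. In both cases,
\[
|\p_t^{m'}\p_x^{n'}\bar A|\lesssim\rho^{1-2m'-3n'}\lesssim r^{1/2-m'-3n'/2}\quad\text{when }m'+n'\geq1.
\]
We bound $z:=\p_t^m\p_x^nv$ by induction on $m$ and, for fixed $m$, on $n$. Put $k:=n+1$ and $q:=\gamma+m+3n/2$, and note that $q>k$. Then
\begin{equation}\label{eq:z}
Pz:=\p_tz+\bar A\p_xz+k(\p_x\bar A)z-b\nu\p_x^2z=O(r^{-q-1}),
\end{equation}
and the right side is supported in $\cT$. Indeed, the remaining Leibniz terms are multiples of $\p_t^{m'}\p_x^{n'}\bar A\cdot\p_t^{m-m'}\p_x^{n+1-n'}v$ with $m'\geq1$ or $n'\geq2$, and the induction hypothesis applies to them. At $t=t_0$ we have $r\asymp1$ on $\cT$, and the equation shows that $z$ is bounded and supported in $\cT$. It remains to deduce $|z|\lesssim r^{-q}$ from \eqref{eq:z}.

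\smallskip\noindent\emph{Step 2: The barrier.}
The function
\[
J(t):=(|t|+\nu^{1/2})^{-2/3}+\nu^{1/2}(|t|+\nu^{1/2})^{-2}
\]
has integral $O(1)$ over $[t_0,0]$. On $\cT$, it controls $1$, $\rho^{-1}$, $\rho/r$, and $\nu^{1/2}r^{-2}$. We claim that
\begin{equation}\label{eq:compression}
\p_xU\leq r^{-1}+CJ\ \text{ on }\cT,\qquad\p_x\fu\leq r^{-1}+CJ\ \text{ on }\cT_\nu.
\end{equation}
In the core, $|\p_xU|\lesssim\nu^{-1/2}\lesssim J$. Outside it, $\p_xU-\p_x\fu=O(\nu\rho^{-6})=O(J)$ by Lemma~\ref{lem:U}, and
\[
\p_x\fu-\frac1r=\frac{r-\fd^2}{r\fd^2}\leq\frac{\fd^3+\nu^{1/2}}{r\fd^2}\lesssim J.
\]
This proves \eqref{eq:compression}. For a large constant $\Gamma$, let
\[
W:=r^{-q}\exp\Big(\Gamma\int_{t_0}^tJ\Big)\asymp r^{-q}.
\]
For any speed $\lambda$,
\begin{equation}\label{eq:W}
(\p_t+\lambda\p_x)\log W=\frac qr(1-\lambda\p_xr)+\Gamma J.
\end{equation}

\smallskip\noindent\emph{Step 3: The scalar equation.}
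We have $\chi U=O(\rho)$. Also $\nu|\p_x^2W|\lesssim W$, because $|\p_x^2r|\leq\nu^{-1/2}$ and $r\gtrsim\nu^{1/2}$. So \eqref{eq:compression} and \eqref{eq:W} give
\[
PW\geq\Big[\frac{q-k}r+(\Gamma-C)J\Big]W
\]
on the whole strip. For $\Gamma\geq C$, the maximum principle yields $|z|\lesssim W$. This proves (ii).

\smallskip\noindent\emph{Step 4: The system.}
On $\Omega$ we have $\bar\psi-Ve_1\in G^2$, where $V$ is $U$ or $\fu$. By \eqref{eq:gnl}, $\lambda_1(\bar\psi)+V\in G^2$. Let $l^j$ and $\mathbf r_j$ be dual left and right eigenvectors of $A(\bar\psi)$. Put $y^j:=l^jz$ and $L_j:=\p_t+\lambda_j(\bar\psi)\p_x$. Then
\[
L_jy^j=\sum_iM^j_iy^i+O(r^{-q-1}),\qquad M^j_i:=(L_jl^j)\mathbf r_i-k\,l^j(\p_x\bar A)\mathbf r_i.
\]
All entries satisfy $|M^j_i|\leq C_0\rho^{-2}$ for some $C_0$. Because $L_1\bar\psi=O(\rho^{-1})$ and $l^1(\p_x\bar A)\mathbf r_1=\p_x[\lambda_1(\bar\psi)]$, we also have
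\[
M^1_1=k\p_xV+O(\rho^{-1})\leq k/r+CJ.
\]

To handle the other entries, we use that the nonshocking characteristics cross the singularity transversally. Let $\xi:=\fu(t-\nu^{1/2},x)\in G^1$, so that $\p_x\xi=\rho^{-2}$. For $j\geq2$,
\[
L_j\xi=\lambda_j(0)\rho^{-2}+O(\rho^{-1}).
\]
Choose $\delta\in(0,1]$ with $NC_0\delta\rho^{-2}\leq(q-k)/(2r)$, and put $\Theta:=NC_0/\delta$. Define
\[
W^1:=W,\qquad W^j:=\delta e^{\Theta\xi/\lambda_j(0)}W\quad(j\geq2).
\]
These exponentials and their reciprocals are $1+O(\rho)$. So by \eqref{eq:W}, for $j\geq2$,
\begin{align*}
\frac{L_1W^1}{W^1}&\geq\frac qr+(\Gamma-C)J,&
M^1_1+\sum_{i\geq2}|M^1_i|\frac{W^i}{W^1}&\leq\frac kr+\frac{q-k}{2r}+CJ,\\
\frac{L_jW^j}{W^j}&\geq\frac q{2r}+\Theta\rho^{-2}+(\Gamma-C)J,&
\sum_i|M^j_i|\frac{W^i}{W^j}&\leq\Theta\rho^{-2}+CJ.
\end{align*}
Here $C$ does not depend on $\Gamma$. Taking $\Gamma\geq2C$, we obtain for every $j$
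\begin{equation}\label{eq:super}
L_jW^j-M^j_jW^j-\sum_{i\neq j}|M^j_i|W^i\geq\frac{q-k}{2r}W^j.
\end{equation}

Now take $C'$ so large that $|y^j|<C'W^j$ at $t_0$, and so that $C'$ times the right side of \eqref{eq:super} strictly exceeds the size of the forcing. Suppose $\pm y^j=C'W^j$ for a first time, at some point of $\Omega$. This point is not on the sides of $\cT$, where $y=0$, and $r$ increases backward along characteristics. So the backward $j$-characteristic stays in $\Omega$ for a short time, and $L_j(C'W^j\mp y^j)\leq0$ at the point. This contradicts \eqref{eq:super}. Hence $|z|\lesssim r^{-q}$, which proves (i).
\end{proof}

\section{The composite approximation}\label{sec:composite}

Call a family $\phi$ \emph{admissible} if $\phi-\psi_*$ lies in $\nu S^{-7/6}$ and vanishes at $t=t_0$ and outside $\cT$. By \eqref{eq:rules}, an admissible $\phi$ satisfies $\phi\in S^{1/3}$ and $\p_x\phi\in S^{-1}$.

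\begin{proposition}\label{prop:composite}
There is an admissible $\phi$ with $\cN(\phi)=O(\nu^\infty)$.
\end{proposition}

For $m=m(\nu)\leq\nu$, we say that an admissible $\phi$ has \emph{error $m$} if
\[
\cN(\phi)=\p_xh+g\quad\text{with}\quad h\in mS^{-1},\quad g\in mS^{-13/6},\quad h^1=0,\quad\supp h\subset\supp\chi.
\]

\begin{lemma}\label{lem:start}
The family $\psi_*$ has error $\nu$.
\end{lemma}

\begin{proof}
Let $\Phi(s,g):=f(se_1+g)+\frac12s^2e_1$. The inviscid equations for $\pz$ and $\fu$ give $\p_t\fg+\p_x\Phi(\fu,\fg)=0$. Apply $\sharp$ to this identity and add the Burgers equation for $U$. Near the origin, where $\chi\equiv1$, we find $\cN(\psi_*)=\p_xE$ for
\[
E:=\Phi(U,\fg^\sharp)-[\Phi(\fu,\fg)]^\sharp-\nu\big[B(\psi_*)\p_x\psi_*-(\p_xU)e_1\big].
\]
We claim that $E^1\in\nu G^{-1}$ and $E^\perp\in\nu G^{-2}$. For the viscous term, this follows from \eqref{eq:star} and $B^1_1(0)=1$.

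For the other two terms, give $s$ weight $1$ and $g$ weight $2$. By (H4) and \eqref{eq:gnl}, $\Phi^1$ vanishes to weighted order $3$ and $\Phi^\perp$ to weighted order $2$. So each of the two terms has first component in $G^3$ and remaining components in $G^2$. This proves the claim in the core, where $\rho^4\asymp\nu$. Outside the core, compare both terms with $\Phi(\fu,\fg)$. By Lemma~\ref{lem:U} and \eqref{eq:sharp}, each of the replacements $\fu\to U$, $\fg\to\fg^\sharp$, and $\Phi\to\Phi^\sharp$ changes the result by a relative amount $\nu G^{-4}$. The claim follows.

Let $h:=(0,\chi E^\perp)\in\nu S^{-1}$. Near the origin, $\cN(\psi_*)-\p_xh=(\p_xE^1)e_1\in\nu S^{-2}$. Elsewhere, $\cN(\psi_*)$, $h$, and their derivatives are $O(\nu)$ by \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:step}
If $\phi$ has error $m$, there is $v\in mS^{-7/6}$ such that $\phi+v$ has error $\nu^{1/12}m$.
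\end{lemma}

\begin{proof}
If $\varphi$ and $\varphi+v$ are admissible, Taylor's formula gives
\begin{equation}\label{eq:difference}
\cN(\varphi+v)=\cN(\varphi)+\p_tv+\p_x(\mathsf Av-\nu\mathsf B\p_xv),
\end{equation}
with $\mathsf B=B(\varphi+v)$ and $\mathsf A-A(\psi_*)\in\nu S^{-7/6}$. Here $\mathsf Av$ includes the term $-\nu[B(\varphi+v)-B(\varphi)]\p_x\varphi$. By \eqref{eq:gnl}, \eqref{eq:rules}, and \eqref{eq:star},
\begin{equation}\label{eq:coefficients}
\mathsf A-A(0)\in S^{1/3},\qquad\mathsf B-B(0)\in S^{1/3},\qquad\mathsf A^1_1+U\in S^{2/3}.
\end{equation}
We make three corrections and apply \eqref{eq:difference} to each in turn.

\smallskip\noindent\emph{Step 1: Algebraic correction.}
Let $v_1:=-(0,\Lambda^{-1}h^\perp)\in mS^{-1}$, so that $A(0)v_1=-h$. Then
\[
\cN(\phi+v_1)=g+\p_tv_1+\p_x\big[(\mathsf A-A(0))v_1-\nu\mathsf B\p_xv_1\big].
\]
The bracket lies in $mS^{-2/3}$, so $\cN(\phi+v_1)\in mS^{-13/6}$.

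\smallskip\noindent\emph{Step 2: Hyperbolic correction.}
Solve $\p_tv_2+\p_x[A(\psi_*)v_2]=-\cN(\phi+v_1)$ with zero data. The solution is supported in $\cT$, and $v_2\in mS^{-7/6}$ by Proposition~\ref{prop:linear}(i). The new residual is $\p_xE$, where
\[
E:=(\mathsf A-A(\psi_*))v_2-\nu\mathsf B\p_xv_2\in m\nu S^{-8/3}.
\]

\smallskip\noindent\emph{Step 3: Parabolic correction.}
Solve $\cD^1\sigma=-\chi\p_xE^1$, and let $v_3:=\chi\sigma e_1$. By Proposition~\ref{prop:linear}(ii), $\sigma\in m\nu S^{-19/6}\subset mS^{-7/6}$. Where $\chi\equiv1$, the new residual is $\p_x\tilde E$, and \eqref{eq:coefficients} gives
\begin{align*}
\tilde E^1&=(\mathsf A^1_1+U)\sigma-\nu(\mathsf B^1_1-1)\p_x\sigma\in m\nu S^{-5/2},\\
\tilde E^\perp&=E^\perp+\mathsf A^\perp_1\sigma-\nu\mathsf B^\perp_1\p_x\sigma\in m\nu S^{-17/6}.
\end{align*}
Elsewhere, the residual and its derivatives are $O(m\nu)$. So the residual equals $\p_x\tilde h+\tilde g$, with $\tilde h:=(0,\chi\tilde E^\perp)\in m\nu S^{-17/6}$ and $\tilde g\in m\nu S^{-4}$. By \eqref{eq:gain}, these lie in $m\nu^{1/12}S^{-1}$ and $m\nu^{1/12}S^{-13/6}$, respectively. We take $v:=v_1+v_2+v_3$.
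\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:composite}]
The two lemmas give admissible families $\phi_0=\psi_*,\phi_1,\phi_2,\ldots$ with
\[
\phi_j-\phi_{j-1}\in\nu^{1+(j-1)/12}S^{-7/6}\quad\text{and}\quad\cN(\phi_j)\in\nu^{1+j/12}S^{-5/2}.
\]
We diagonalize as in Borel's lemma. Choose $\bar\nu=\nu_1>\nu_2>\cdots\to0$ with the following property for $j\geq2$ and $\nu\leq\nu_j$. For derivatives of order at most $j$, the $S^{-7/6}$ bounds on $\phi_j-\phi_{j-1}$ hold with constant $2^{-j}\nu$, and the $S^{-5/2}$ bounds on $\cN(\phi_j)$ hold with constant $\nu^{j/12}$. Set $\phi:=\phi_j$ for $\nu_{j+1}<\nu\leq\nu_j$. For any fixed derivative, these bounds cover all but finitely many $j$. Hence $\phi$ is admissible and $\cN(\phi)=O(\nu^\infty)$.
\end{proof}

We fix this $\phi$ for the rest of the paper.

\section{The outer expansion}\label{sec:outer}

\begin{proposition}\label{prop:outer}
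For every $K\geq0$, we have $\phi-\psi\out_{[K]}\in\nu^{K+1}S^{-2K-3/2}$ on $\cT_\nu$.
\end{proposition}

\begin{proof}
We work on $\cT_\nu$. Let $z_k:=\phi-\psi\out_{[k]}$, which vanishes at $t_0$ and outside $\cT$. Say that a function has \emph{order $j$} if it lies in $\nu^jS^{1/2-2j}$. We must show that $z_k$ has order $k+1$. For $k=0$, this follows from \eqref{eq:star} and admissibility.

Let $\cG(z):=\cF(\pz+z)-f(\pz)-A(\pz)z$. The term $\cG_j$ in \eqref{eq:outer} is the coefficient of $\nu^j$ in the formal expansion of $\cG(\sum_{i\geq1}\nu^i\psi\out_i)$. Therefore
\begin{equation}\label{eq:outer-rem}
\p_tz_k+\p_x[A(\pz)z_k]=\cN(\phi)-\p_x\Big[\cG(z_0)-\sum_{j=1}^k\nu^j\cG_j\Big].
\end{equation}
Let $k\geq1$, and suppose the claim holds below $k$. Then $\nu^j\psi\out_j=z_{j-1}-z_j$ has order $j$ for $1\leq j<k$, and $z_{k-1}$ has order $k$. Substitute
\[
z_0=\sum_{1\leq j<k}\nu^j\psi\out_j+z_{k-1}
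\]
in Taylor's formula for $\cG$, whose coefficients and remainder coefficients lie in $S^0$. Each resulting term contains either the operator $\nu\p_x$ or at least two of these summands. Count $\nu\p_x$ as one order. Since $\nu\p_x\pz\in\nu S^{-1}$, a term of total order $j$ lies in $\nu^jS^{1-2j}$, and these classes decrease in $j$.

The terms of total order at most $k$ add up to $\sum_{j\leq k}\nu^j\cG_j$. So the bracket in \eqref{eq:outer-rem} lies in $\nu^{k+1}S^{-2k-1}$. Proposition~\ref{prop:linear}(i) now gives $z_k\in\nu^{k+1}S^{-2k-3/2}$.
\end{proof}

\section{The inner expansion}\label{sec:inner}

We take $\bar\nu$ so small that $\chi\equiv1$ on $\{\fe\leq8\tau\}$ and $\cT\cap\{\fe\geq\tau\}\subset\cT_\nu$. The cutoffs $\zeta_1,\zeta_2,\zeta_4$ lie in $S^0$, and each equals $1$ on the support of the previous one.

\subsection{Data}

Where $\chi\equiv1$, the Burgers equation for $U$ gives $\cN(Ue_1+w)=\cD w+\p_x\cH(w)$, with
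\[
\cH(w):=\cF(Ue_1+w)-A(0)w+\big[\tfrac12U^2+Uw^1+\nu\p_x(U+w^1)\big]e_1.
\]
Expand $\cH$ in monomials in $U$, $w$, and $\nu\p_x$. Every monomial has at least two factors, counting $\nu\p_x$ as a factor. By \eqref{eq:gnl} and $B^1_1(0)=1$, those in $\cH^1$ with exactly two factors are quadratic in $w$, except for
\[
\mathcal Bw^\perp:=U\,\p_1A^1_\perp(0)w^\perp-\nu B^1_\perp(0)\p_xw^\perp.
\]
The terms $\cH_\ell^\perp$ and $\cH^1_\ell$ in \eqref{eq:inner} are the parts of degree $\ell+1$ and $\ell+2$ in $\cH^\perp$ and $\cH^1$, evaluated at $w=\sum_{i\geq1}\psi\inn_i$.

Define
\[
\cM(w):=[\cD,\zeta_4]w+\p_x[\zeta_2\cH(w)]-\zeta_4\p_x\cH(w).
\]
This expression is supported in $\{2\tau\leq\fe\leq8\tau\}$ and depends only on the values of $w$ there. For any $w$,
\begin{equation}\label{eq:localized}
\cD(\zeta_4w)+\p_x[\zeta_2\cH(w)]=\cM(w)+\zeta_4\cN(Ue_1+w).
\end{equation}
Given $K$, we define the inner terms with $\ell\geq1$ by
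\begin{equation}\label{eq:inner-def}
\cD\psi\inn_\ell+\p_x(\zeta_2\cH_\ell)=\delta_{\ell1}\,\cM(\psi\out_{[K]}-Ue_1),\qquad\psi\inn_\ell(t_0,\cdot)=0.
\end{equation}
At each level we solve for $\omega_\ell$ and then for $\sigma_\ell$. On $\{\fe\leq2\tau\}\supset\supp\zeta_1$, this is exactly \eqref{eq:inner}. The definition makes no reference to $\phi$.

\subsection{Remainder estimates}

Let $\kappa:=\min\{13\beta/6-1,\ 1/2-\beta\}$, which is positive, and let $\theta:=\nu^\kappa$.

\begin{proposition}\label{prop:inner}
If $K\geq(1/2-\beta)^{-1}$, then $\phi-\psi\inn_{[K]}\in\theta^KS^0$ on $\{\fe\leq4\tau\}$.
\end{proposition}

\begin{proof}
Put $\mu:=\tau^{1/3}$, $M_\perp:=\tau^{1/2}\nu^{-1/4}$, and $M_1:=\tau\nu^{-3/4}$. Then
\begin{equation}\label{eq:sizes}
M_\perp\geq1,\qquad\mu M_1\geq1,\qquad\mu^2M_\perp M_1=\tau^{13/6}/\nu\leq\theta.
\end{equation}
In particular, $\mu\leq\mu M_\perp\leq\theta$. A function in $S^\gamma$ that is supported in $\{\fe\leq8\tau\}$ also lies in $\tau^aS^{\gamma-a}$ for each $a\geq0$. We apply Proposition~\ref{prop:linear}(iii) with $\gamma=1/2$ and (ii) with $\gamma=3/2$, and then use $r\gtrsim\nu^{1/2}$. For $h\in S^0$ and $g\in S^{-1}$ with such supports, we find
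\begin{equation}\label{eq:local}
\cD^\perp v=\p_xh+g\ \Longrightarrow\ v\in M_\perp S^0,\qquad\cD^1v=\p_xh+g\ \Longrightarrow\ v\in M_1S^0.
\end{equation}

Let $w:=\phi-Ue_1$ and $z_L:=\zeta_4w-\sum_{\ell=1}^L\psi\inn_\ell$. We show by induction that
\begin{equation}\label{eq:inner-claim}
z_L\in\mu^2\theta^LS^0\qquad(0\leq L\leq K).
\end{equation}
The case $L=K$ implies the proposition. The case $L=0$ holds because $w\in G^2+\nu S^{-7/6}\subset S^{2/3}$.

For $L\geq1$, \eqref{eq:localized} and \eqref{eq:inner-def} give
\begin{equation}\label{eq:inner-rem}
\cD z_L=-\p_x\Big[\zeta_2\Big(\cH(w)-\sum_{\ell=1}^L\cH_\ell\Big)\Big]+\mathcal E,
\end{equation}
where $\mathcal E:=\cM(w)-\cM(\psi\out_{[K]}-Ue_1)+\zeta_4\cN(\phi)$. By Proposition~\ref{prop:outer}, the two arguments of $\cM$ differ by an element of $\nu^{(1-2\beta)K}S^{1/2}$ where $\fe\asymp\tau$. Hence, by the choice of $K$,
\[
\mathcal E\in\nu^{(1-2\beta)K}S^{-1}\subset\nu\theta^KS^{-1}\subset\mu^4\theta^{L-1}S^{-1}.
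\]

Assume \eqref{eq:inner-claim} below $L$. On $\supp\zeta_2$, write $w=\psi\inn_1+\cdots+\psi\inn_{L-1}+z_{L-1}$, and give $z_{L-1}$ degree $L+1$. Since $\psi\inn_\ell=z_{\ell-1}-z_\ell$, a summand of degree $i$ lies in $\mu^2\theta^{i-2}S^0$. The factors of degree one are $U\in\mu S^0$ and the operator $\nu\p_x$, which maps $S^0$ to $\nu^{1/4}S^0\subset\mu S^0$.

Insert this sum in $\cH(w)$. We expand $f$ and $B$ to so high an order that the Taylor remainder lies in $\mu^4\theta^KS^0$. Define the \emph{weight} of a monomial by counting $1$ for each factor of degree one and $2$ for each other factor. A monomial of degree at least $i$ and weight at least $j$ then lies in $(\mu/\theta)^j\theta^iS^0$.

\smallskip\noindent\emph{Nonshocking components.}
A monomial containing $z_{L-1}$ has degree at least $L+2$. So the monomials of degree at most $L+1$ add up to $\sum_{\ell\leq L}\cH_\ell^\perp$. The rest have degree at least $L+2\geq3$, and hence weight at least $3$. They lie in $\mu^3\theta^{L-1}S^0$. By \eqref{eq:local} and \eqref{eq:inner-rem},
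\[
z_L^\perp\in M_\perp\mu^3\theta^{L-1}S^0\subset\mu^2\theta^LS^0.
\]

\smallskip\noindent\emph{Shocking component.}
Set $\mathcal Bw^\perp$ aside. Any other monomial containing $z_{L-1}$ has degree at least $L+3$. So the other monomials of degree at most $L+2$ add up to $\sum_{\ell\leq L}(\cH^1_\ell-\mathcal B\omega_\ell)$. The rest have degree at least $L+3\geq4$. Their weight is at least $4$, since the only monomials of degree at least $4$ and smaller weight are those in $\mathcal Bw^\perp$. Therefore
\[
\cH^1(w)-\sum_{\ell\leq L}\cH^1_\ell\in\mathcal Bz_L^\perp+\mu^4\theta^{L-1}S^0\subset M_\perp\mu^4\theta^{L-1}S^0.
\]
By \eqref{eq:local} and \eqref{eq:sizes}, $z_L^1\in M_1M_\perp\mu^4\theta^{L-1}S^0\subset\mu^2\theta^LS^0$.
\end{proof}

\section{Nonlinear closure}\label{sec:closure}

\begin{proposition}\label{prop:closure}
If $\bar\nu$ is small enough, \eqref{eq:main} has a smooth solution on $[t_0,0]\times\R$ for all $\nu\leq\bar\nu$, and $\|\pn-\phi\|_{H^s([t_0,0]\times\R)}\lesssim_{s,p}\nu^p$ for all $s,p\geq0$.
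\end{proposition}

\begin{proof}
We use the variables $(t',y)=(t,x)/\nu$, in which the viscosity is $1$ and the residual of $\phi$ is $Q:=\nu\cN(\phi)$. Norms are taken in $y$. Let $\varpi:=\nu/(|t|+\nu^{1/2})$. Since $\phi\in S^0$ and $\p_x\phi\in S^{-1}$,
\[
|\p_{t'}\phi|+|\p_y^k\phi|\lesssim_k\varpi\quad(k\geq1),\qquad\nu\lesssim\varpi\leq1,\qquad\int\varpi\,dt'\lesssim1+|\log\nu|.
\]
For $\delta\in(0,\nu]$, we seek $\psi=\phi+v$ such that $v$ vanishes initially and
\begin{equation}\label{eq:v}
\p_{t'}v+\p_y[f(\psi)-f(\phi)]=\p_y[B(\psi)\p_y\psi-B(\phi)\p_y\phi]-Q-\delta\p_y^4v.
\end{equation}
This is a semilinear parabolic equation. By Duhamel's formula, it has a local solution in $\bigcap_nH^n$, which continues as long as $\|v\|_{H^5}$ stays bounded. We work on an interval on which $\|v\|_{H^5}\leq\nu$. There $|\p_{t'}\psi|+|\p_y\psi|+|\p_y^2\psi|\lesssim\varpi$.

Fix $n\geq5$ and $k\leq n$. Then $w:=\p_y^kv$ solves
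\[
\p_{t'}w+A(\psi)\p_yw=\p_y[B(\psi)\p_yw+E_B]-E_A-\p_y^kQ-\delta\p_y^4w,
\]
where, for $F=A$ or $B$,
\[
E_F:=[\p_y^k,F(\psi)]\p_yv+\p_y^k(\tilde F\p_y\phi),\qquad\tilde F:=F(\psi)-F(\phi).
\]
The Moser inequalities \cite[Ch.~13, \S3]{Taylor} give $\|\tilde F\|_{H^n}\lesssim_n\|v\|_{H^n}$ and
\[
\|[\p_y^k,\tilde F]\p_yv\|_{L^2}\lesssim_n\|\p_y\tilde F\|_{L^\infty}\|v\|_{H^n}+\|\tilde F\|_{H^n}\|\p_yv\|_{L^\infty}.
\]
In the remaining terms, a derivative falls on $\phi$. Thus $\|E_F\|_{L^2}\lesssim_n\varpi\|v\|_{H^n}$. Note also that $E_B$ takes values in $\mathcal R$.

Let $H:=\D^2\eta(\psi)$. If $\xi_0\in\ker B$, then (H2) shows that $\langle HB\xi,\xi+a\xi_0\rangle\geq0$ for all $a\in\R$. Hence $H\ker B$ is orthogonal to $\mathcal R$. Since $B$ has constant rank, it follows that
\[
|\langle H\xi,E\rangle|\lesssim|B\xi||E|\quad\text{for all }\xi\in\R^N,\ E\in\mathcal R.
\]
We pair the equation for $w$ with $Hw$ and integrate by parts. As $HA$ is symmetric, the left side contributes $\frac12\frac{d}{dt'}\int\langle Hw,w\rangle+O(\varpi\|w\|_{L^2}^2)$. The viscous term contributes the integral of
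\begin{align*}
-\langle H\p_yw+(\p_yH)w,\,B\p_yw+E_B\rangle
&\leq-c|B\p_yw|^2+C|B\p_yw|(|E_B|+\varpi|w|)+C\varpi|w||E_B|\\
&\leq C(|E_B|^2+\varpi^2|w|^2).
\end{align*}
The last term contributes $-\delta\int\langle\p_y^2(Hw),\p_y^2w\rangle\leq C\delta\|w\|_{L^2}^2$, by Young's inequality and $\|\p_yw\|_{L^2}^2\leq\|w\|_{L^2}\|\p_y^2w\|_{L^2}$.

Summing over $k\leq n$, the energy $I_n:=\sum_k\int\langle H\p_y^kv,\p_y^kv\rangle\asymp\|v\|_{H^n}^2$ satisfies
\[
\frac{dI_n}{dt'}\leq C_n\varpi I_n+C_n\nu^{-1}\|Q\|_{H^n}^2.
\]
Gr\"onwall's inequality loses only a power of $\nu$ that depends on $n$, while $Q$ is $O(\nu^\infty)$ and supported in $\cT$. Hence $\|v\|_{H^n}\lesssim_{n,p}\nu^p$ for every $p$, uniformly in $\delta$.

For small $\bar\nu$, the case $n=5$, $p=2$ improves the assumption $\|v\|_{H^5}\leq\nu$. So $v$ exists up to $t=0$ and obeys all these bounds. By Arzel\`a--Ascoli, we may let $\delta\to0$ along a subsequence, which gives a solution of \eqref{eq:main} with the same bounds. Time derivatives are then controlled by the equation, and returning to $(t,x)$ costs a fixed power of $\nu$ for each $s$.
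\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K\geq(1/2-\beta)^{-1}$, Propositions~\ref{prop:outer} and~\ref{prop:inner} give
\[
\phi-\psi\app_K=(1-\zeta_1)(\phi-\psi\out_{[K]})+\zeta_1(\phi-\psi\inn_{[K]})\in\nu^{\kappa K}S^0.
\]
This function is supported in $\cT$, and each derivative costs at most $\nu^{-3/4}$. So for integer $s$, its $H^s$ norm is $O(\nu^{\kappa K-3s/4})$. The theorem now follows from Proposition~\ref{prop:closure}.
\end{proof}

\subsection{Inviscid limit}

By Proposition~\ref{prop:closure} and Sobolev embedding, $\pn-\pz=O(\nu^\infty)$ outside $\cT$, and
\begin{equation}\label{eq:uniform}
\pn-\psi_*\in\nu S^{-7/6}\quad\text{on }\cT.
\end{equation}
All three corollaries follow from this estimate.

\begin{proof}[Proof of Corollaries~\ref{cor:rate} and~\ref{cor:universal}]
By \eqref{eq:sharp} and (H6), $|\fg^\sharp-\fg|\lesssim\nu^{1/2}$ on $\supp\chi$. Also $\nu r^{-7/6}\lesssim\nu^{5/12}$. So with $(T,X)=(\nu^{-1/2}t,\nu^{-3/4}x)$, we have uniformly
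\begin{equation}\label{eq:leading}
\pn-\pz=\nu^{1/4}\chi(t,x)\,(U_1-\fu)(T,X)\,e_1+O(\nu^{5/12}).
\end{equation}
The function $U_1-\fu$ is bounded by Lemma~\ref{lem:U}. It is not identically zero, because $U_1$ is smooth and $\fu$ is not. This proves Corollary~\ref{cor:rate}. For bounded $(T,X)$, (H6) gives $\pz=\nu^{1/4}\fu(T,X)e_1+O(\nu^{1/2})$, and Corollary~\ref{cor:universal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
It suffices to work on $\cT$. By \eqref{eq:uniform},
\[
|\p_x\pn|\lesssim\rho^{-2}+\nu r^{-8/3}\lesssim|x|^{-2/3}.
\]
So $\pn$ is bounded in $L^\infty_tC^{1/3}_x$. Interpolating with uniform convergence gives convergence for $\alpha<1/3$.

Next, $U_1(0,0)=0$, and there is $X>0$ with $U_1(0,X)\neq X^{1/3}=\fu(0,X)$. By \eqref{eq:leading}, at $t=0$ the difference $\sigma^{(\nu)}-\sigma^{(0)}$ changes by at least $c\nu^{1/4}$ between $x=0$ and $x=\nu^{3/4}X$. Hence convergence fails for $\alpha\geq1/3$.

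It remains to bound $\omega^{(\nu)}$ in $L^\infty_tC^{2/3}_x$, after which we interpolate again. By \eqref{eq:star} and \eqref{eq:uniform},
\[
|\p_x\cF^\perp(\pn)|=|\p_t\omega^{(\nu)}|\lesssim1+\nu r^{-13/6}\lesssim|x|^{-1/3},
\]
so $\cF^\perp(\pn)$ is bounded in $C^{2/3}_x$. Since $f^\perp(\psi)-\Lambda\psi^\perp$ vanishes to second order at $0$, we also have
\[
\cF^\perp(\pn)-\Lambda\omega^{(\nu)}\in G^2+\nu S^{-1}.
\]
An element of $G^2$ has $x$-derivative $O(|x|^{-1/3})$. An element of $\nu S^{-1}$ has size $O(\nu^{1/2})$ and $x$-derivative $O(\nu^{-1/4})$. Both are therefore bounded in $C^{2/3}_x$, and so is $\omega^{(\nu)}$.
\end{proof}

\end{document}
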